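\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\id}{{\rm id}}
\begin{document}

\begin{center}
{\LARGE\bf Computing Koszul Homology by a Retraction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract}. Let $I$ be an invertible ideal of a commutative ring $R$, and let $0\to P\to Q\to V\to 0$ be an $R$-projective resolution of a projective $R/I$-module $V$. For finitely generated $V$, K\"ock identified the homology of the Koszul complexes of $P\to Q$ with Schur modules of $V$, twisted by powers of $I/I^2$. We give a short proof which needs no cross effects, no simplicial modules and no finiteness assumption. If $P=IQ$, the cycles and boundaries can be read off directly, and every resolution is a homotopy retract of one of this form. As a supplement, we also reprove K\"ock's formula for the derived symmetric square in codimension $2$.}
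\end{quote}

\section*{Introduction}

The Adams-Riemann-Roch formula compares the Adams operations $\psi_n$ with the direct image along a regular closed immersion $i:Y\hookrightarrow X$. If $\theta^n({\cal C})$ is the Bott element of the conormal sheaf, it reads
\[\psi_n(i_*(y))=i_*(\theta^n({\cal C})\cdot\psi_n(y))\qquad\textrm{for } y\in K_0(Y).\]
The classical proofs (see \cite{J} and \cite{FL}) deform $X$ to the normal cone. In \cite{K}, K\"ock replaced this deformation by a theorem of commutative algebra, which is the main result of that paper. Suppose that the ideal $I\subseteq R$ is locally generated by a non-zero-divisor and that $f:P\to Q$ is an $R$-projective resolution of a finitely generated projective $R/I$-module $V$. Then the $n$-th Koszul complex of $f$ has the homology
\begin{equation}
H_k(\Kos^n(f))\cong L^n_k(V)\otimes (I/I^2)^{\otimes k},
\end{equation}
where $L^n_k$ is a Schur functor of hook type. Our purpose is to prove (1) in an elementary way.

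The proof in \cite{K} has three stages. First, $\Kos^n(f)$ is compared with a complex obtained from the Dold-Kan correspondence, in order to show that its homology is homotopy invariant. Next, polynomial functors are shown to be determined by their cross effects together with certain structure maps. Finally, these data are matched for the two sides of (1). Two variants are sketched there. Remark 2.6 avoids the simplicial language but keeps the comparison complex. Remark 3.5 starts from an explicit formula, whose well-definedness has to be checked by hand, and still computes all cross effects. The sequel \cite{KS} also works with cross effects, and we know of no other proof of (1).

The idea of our proof is already visible for $n=2$. Suppose first that $P=IQ$. Then $\Kos^2(f)$ is the subcomplex
\[I^2\Lambda^2(Q)\longrightarrow I(Q\otimes Q)\longrightarrow \Sym^2(Q)\]
of the split short exact sequence $\Lambda^2(Q)\to Q\otimes Q\to\Sym^2(Q)$. Its middle homology is therefore $I\Lambda^2(Q)/I^2\Lambda^2(Q)=\Lambda^2(V)\otimes I/I^2$. The same reasoning works for all $n$ and $k$. In general, $V$ is only a direct summand of $Q/IQ$. Lifting the corresponding projector to $Q$ exhibits $P\to Q$ as a homotopy retract of $IQ\to Q$, and (1) is inherited by this retract. The homotopy invariance needed here follows in a few lines from the exactness of the Koszul complex of an identity map.

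Several ingredients have earlier sources. Homotopy invariance is Corollary 2.5 of \cite{K}, where the underlying idea is attributed to Grayson. We obtain it instead by the usual path object argument of homotopical algebra (see \cite{Q}). Lemma 1.2 is classical (see \cite[I.4.3.1]{Il} and \cite[Chapter V]{ABW}). The count of cycles and boundaries in Lemma 2.3 is the one which K\"ock carries out for the complexes $(I\to R)^{\otimes i}$ when he evaluates cross effects. For $R=\mathbb Z$, related computations with Koszul cycles appear in \cite[\S 11]{BMT}. The simplification comes from applying this count to the whole Koszul complex of $IQ\to Q$, functorially in $Q$, and then retracting.

Sections 1 and 2 contain the complete proof of (1), including functoriality and the explicit form of the isomorphism. They use only basic multilinear algebra. Section 3 is independent of them and treats the computation in codimension $2$ which is also announced in the abstract of \cite{K}.

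\section*{\S 1 Koszul Complexes and Homotopies}

We begin with the definition of the Koszul complexes and two standard properties. From these we deduce that their homology is homotopy invariant.

Throughout, $R$ is a commutative ring. We regard a homomorphism $f:P\to Q$ of $R$-modules as a complex in degrees $1$ and $0$. So a morphism $\alpha:f\to f'$ is a pair $(\alpha_1,\alpha_0)$ with $f'\alpha_1=\alpha_0f$.

{\bf Definition 1.1.} For $n\ge0$, the {\em Koszul complex} $\Kos^n(f)$ has the module $\Lambda^k(P)\otimes\Sym^{n-k}(Q)$ in degree $k$, for $0\le k\le n$, and the differential
\[d(x_1\wedge\ldots\wedge x_k\otimes y)=\sum_{i=1}^k(-1)^{i-1}x_1\wedge\ldots\wedge\hat x_i\wedge\ldots\wedge x_k\otimes f(x_i)y.\]

This complex is functorial in $f$. The differential used in \cite{K} differs from ours by the factor $(-1)^{k-1}$, which affects neither cycles nor boundaries.

{\bf Lemma 1.2.}\\
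(a) $\Kos^n(f\oplus g)\cong\bigoplus_{m=0}^n\Kos^{n-m}(f)\otimes\Kos^m(g)$.\\
(b) If $P$ is projective and $n\ge1$, then $\Kos^n(\id_P)$ is contractible.

{\bf Proof.} Exterior and symmetric algebras take direct sums to tensor products, and $d$ is a graded derivation of $\Lambda(P)\otimes\Sym(Q)$. This gives (a). For $P=R$, the complex in (b) is $\id:R\to R$. The tensor product of a contractible complex with any complex is contractible, so (a) yields (b) for free modules of finite rank. Exactness passes to filtered colimits and direct summands, hence to all projective $P$. Finally, a bounded exact complex of projective modules is contractible. \hfill$\Box$

Until the end of section 2, we fix $n\ge1$ and $k\in\{0,\ldots,n\}$, and we write $H$ for the functor $f\mapsto H_k(\Kos^n(f))$.

{\bf Proposition 1.3.} Let $\alpha,\beta$ be homotopic morphisms from $f:P\to Q$ to $f':P'\to Q'$, where $P'$ is projective. Then $H(\alpha)=H(\beta)$.

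{\bf Proof.} Let $h:Q\to P'$ satisfy $\beta-\alpha=(hf,f'h)$. Then $\beta-\alpha=vu$ for the morphisms $u=(hf,h):f\to\id_{P'}$ and $v=(\id_{P'},f'):\id_{P'}\to f'$. Thus $\alpha$ and $\beta$ are the composites of the single morphism
\[\begin{bmatrix}\alpha\\u\end{bmatrix}:f\longrightarrow f'\oplus\id_{P'}\]
with the two morphisms $[\,1\ \ 0\,]$ and $[\,1\ \ v\,]$ from $f'\oplus\id_{P'}$ to $f'$. Both of these are left inverse to the inclusion $f'\to f'\oplus\id_{P'}$. By Lemma 1.2, $H$ takes this inclusion to an isomorphism, because the summands with $m\ge1$ in (a) are contractible. Hence $H([\,1\ \ 0\,])=H([\,1\ \ v\,])$. \hfill$\Box$

\section*{\S 2 Computation of the Homology in Codimension 1}

In this section, we prove (1), first for $P=IQ$ and then in general. Let $I$ be an ideal of $R$ which is locally generated by a non-zero-divisor. Multiplication identifies the invertible $R/I$-modules $(I/I^2)^{\otimes k}$ and $I^k/I^{k+1}$.

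{\bf Definition 2.1.} The {\em Schur module} $L^n_k(W)\subseteq\Lambda^k(W)\otimes\Sym^{n-k}(W)$ of a module $W$ is the module of $k$-boundaries of $\Kos^n(\id_W)$.

If $W$ is an $R/I$-module, it makes no difference whether this complex is formed over $R$ or over $R/I$. We define a functor $G$ on $R/I$-modules by
\[G(W):=L^n_k(W)\otimes I^k/I^{k+1}.\]
It preserves projectivity, by Lemma 1.2(b) applied to the ring $R/I$.

{\bf Theorem 2.2} (cf.\ Theorem 3.2 in \cite{K}). Let $V$ be a projective $R/I$-module, and let $0\to P\stackrel{f}{\to}Q\to V\to0$ be exact with $P$ and $Q$ projective over $R$. Then there is a canonical isomorphism
\[\varphi:L^n_k(V)\otimes(I/I^2)^{\otimes k}\stackrel{\sim}{\longrightarrow}H_k(\Kos^n(f)),\]
which is natural with respect to morphisms of resolutions. In particular, the right hand side is projective over $R/I$.

The only computation in the proof is the following special case.

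{\bf Lemma 2.3.} Let $Q$ be a projective $R$-module and $\iota:IQ\to Q$ the inclusion. Then $H(\iota)\cong G(Q/IQ)$, naturally in $Q$.

{\bf Proof.} Put $E:=\Kos^n(\id_Q)$. The map $\Lambda^m(IQ)\to\Lambda^m(Q)$ is injective with image $I^m\Lambda^m(Q)$. Indeed, a local generator $t$ of $I$ identifies $IQ$ with $Q$, and the map then becomes multiplication by the non-zero-divisor $t^m$ on the projective module $\Lambda^m(Q)$. So $\Kos^n(\iota)$ is the subcomplex
\[I^nE_n\to\ldots\to I^2E_2\to IE_1\to E_0\]
of $E$. Since $E$ is contractible, $L:=d(E_{k+1})$ is the kernel of $d$ on $E_k$ and is a direct summand of $E_k$. The $k$-cycles of the subcomplex are therefore $L\cap I^kE_k=I^kL$, and its $k$-boundaries are $d(I^{k+1}E_{k+1})=I^{k+1}L$. As $L$ is projective, we get
\[H(\iota)=I^kL/I^{k+1}L\cong L/IL\otimes I^k/I^{k+1}.\]
Finally, $E/IE=\Kos^n(\id_{Q/IQ})$. Hence $L^n_k(Q/IQ)$ is the image of the direct summand $L$ in $E_k/IE_k$, which is $L/IL$. All these identifications are natural in $Q$. \hfill$\Box$

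{\bf Proof of Theorem 2.2.} We view $P$ as a submodule of $Q$. It contains $IQ$, so the identity of $Q$ defines a morphism $j:\iota\to f$. Let $p:Q/IQ\to V$ be the projection. Identifying $H(\iota)$ with $G(Q/IQ)$ by Lemma 2.3, we obtain two natural maps
\begin{equation}
G(V)\xleftarrow{\ G(p)\ }G(Q/IQ)\xrightarrow{\ H(j)\ }H(f).
\end{equation}
We show that they are surjective and have the same kernel.

Choose a section $s$ of $p$, and lift the endomorphism $sp$ of $Q/IQ$ to an endomorphism $e$ of $Q$. This is possible because $V$ is projective over $R/I$ and $Q$ is projective over $R$. Since $sp$ vanishes on $P/IQ$ and $p(1-sp)=0$, we have
\[e(P)\subseteq IQ\qquad\textrm{and}\qquad(1-e)(Q)\subseteq P.\]
By the first inclusion, $e$ defines a morphism $e:f\to\iota$. By the second, $1-e$ is a homotopy between $je$ and the identity of $f$. Proposition 1.3 and the naturality in Lemma 2.3 now give, respectively,
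\[H(j)H(e)=\id\qquad\textrm{and}\qquad H(e)H(j)=G(s)G(p).\]
We also have $G(p)G(s)=\id$. Thus $H(j)$ and $G(p)$ are surjective, $H(e)$ and $G(s)$ are injective, and
\[\ker H(j)=\ker\big(H(e)H(j)\big)=\ker\big(G(s)G(p)\big)=\ker G(p).\]
Hence there is a unique isomorphism $\varphi:G(V)\to H(f)$ with $\varphi\circ G(p)=H(j)$. It is natural and independent of $s$ and $e$, because the maps (2) are. \hfill$\Box$

We close this section with three further consequences of the argument.

{\bf Remark 2.4.} The equation $\varphi\circ G(p)=H(j)$ is an explicit formula. Let $q_0,\ldots,q_k\in Q$, $y\in\Sym^{n-k-1}(Q)$ and $r_1,\ldots,r_k\in I$, and denote residue classes by bars. Then $\varphi$ sends $d(\bar q_0\wedge\ldots\wedge\bar q_k\otimes\bar y)\otimes\overline{r_1\cdots r_k}$ to the class of
\[\sum_{i=0}^k(-1)^i\,(r_1q_0)\wedge\ldots\wedge(r_iq_{i-1})\wedge(r_{i+1}q_{i+1})\wedge\ldots\wedge(r_kq_k)\otimes q_iy.\]
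Indeed, read in $\Kos^n(\iota)\subseteq E$, this sum is $r_1\cdots r_k\,d(q_0\wedge\ldots\wedge q_k\otimes y)$. So $\varphi$ is the isomorphism described in Remark 3.4 of \cite{K}.

{\bf Remark 2.5.} The maps (2) commute with localization, so the isomorphisms $\varphi$ glue. Let $i:Y\hookrightarrow X$ be a regular closed immersion of codimension $1$ with conormal sheaf $\cal C$. Let $\cal V$ be a vector bundle on $Y$, and let $f:{\cal P}\to{\cal Q}$ be a resolution of $i_*({\cal V})$ by vector bundles. Then
\[{\cal H}_k(\Kos^n(f))\cong i_*\big(L^n_k({\cal V})\otimes{\cal C}^{\otimes k}\big).\]
This is the form of the theorem from which the Adams-Riemann-Roch formula is derived in section 4 of \cite{K}. That derivation applies without change.

{\bf Remark 2.6.} The same proof treats the Koszul complex $\widetilde{\Kos}{}^n(f)$ with terms $D^k(P)\otimes\Lambda^{n-k}(Q)$, where $D^k$ is the $k$-th divided power. Lemma 1.2 holds for it because divided power algebras take direct sums to tensor products and because $\widetilde{\Kos}{}^n(\id_R)$ is $\id:R\to R$ in degrees $n$ and $n-1$. Lemma 2.3 holds because $D^m$ commutes with base change and takes multiplication by $t$ to multiplication by $t^m$. Thus
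\[H_k(\widetilde{\Kos}{}^n(f))\cong\tilde L^n_k(V)\otimes(I/I^2)^{\otimes k},\]
where $\tilde L^n_k(V)$ is the module of $k$-boundaries of $\widetilde{\Kos}{}^n(\id_V)$, formed over $R/I$. This is Remark 3.6 of \cite{K}.

\section*{\S 3 A Supplement in Codimension 2}

Theorem 6.4 of \cite{K} is proved there with cross effects and the Cauchy decomposition. Here we deduce it from the standard exact sequences which relate the quadratic functors to one another and to the Frobenius twist. Such sequences are a familiar tool for derived functors (cf.\ \cite{BMT} and Remark 6.5 of \cite{K}).

Now let $I$ be locally generated by a regular sequence of length $2$, and put $C:=I/I^2$. Let $P.$ be an $R$-projective resolution of a finitely generated projective $R/I$-module $V$. With the functors $\Gamma$ and $N$ of the Dold-Kan correspondence, set $M:=\Gamma(P.)$ and
\[S_k:=H_kN\Sym^2(M),\qquad A_k:=H_kN\Lambda^2(M),\qquad T_k:=H_kN(M\otimes M).\]
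Let $\mu:T_k\to S_k$, $\nu:S_k\to T_k$ and $\tau:T_k\to T_k$ be induced by multiplication, symmetrization and interchange of the factors. Then $\nu\mu=1+\tau$. We use three classical facts.

(i) The modules $S_k$, $A_k$, $T_k$ are functors of $V$, independent of $P.$, and they vanish for $k>4$ if $P.$ has length $2$ (see \cite[\S 4]{DP}).\\
(ii) The shuffle map $P.\otimes P.\to N(M\otimes M)$, which commutes with the interchange of factors, is a quasi-isomorphism (Eilenberg-Zilber, see \cite[\S 8.5]{We}).\\
(iii) The algebra $\Tor^R_*(R/I,R/I)$ is the exterior algebra on $\Tor_1^R(R/I,R/I)=C$ (see \cite[VII.2.5]{SGA6}).

For a resolution of $R/I$ with $P_0=R$, the class $\bar c\in C$ is represented by $\xi\otimes1-1\otimes\xi$, where $\xi\in P_1$ has boundary $c$. So the algebra automorphism $\tau$ acts on $\Lambda^k(C)$ by $(-1)^k$. Since $\Tor$ is bilinear, we obtain natural identifications
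\[T_k=V\otimes V\otimes\Lambda^k(C),\qquad\tau(v\otimes w\otimes\omega)=(-1)^k\,w\otimes v\otimes\omega.\]
We identify $D^2$ of a projective module with its module of symmetric tensors.

{\bf Theorem 3.1} (cf.\ Theorem 6.4 in \cite{K}).\\
(a) $S_0\cong\Sym^2(V)$, and $\mu$ induces an isomorphism $\Lambda^2(V)\otimes C\cong S_1$.\\
(b) $\nu$ maps $S_2$ isomorphically onto $D^2(V)\otimes\Lambda^2(C)$, and $S_k=0$ for $k\ge3$.

{\bf Proof.} We use the long exact homology sequences of
\begin{gather}
0\to\Lambda^2(M)\to M\otimes M\to\Sym^2(M)\to0,\\
0\to D^2(M)\to M\otimes M\to\Lambda^2(M)\to0.
\end{gather}
(a) As $\Sym^2$ and $\Lambda^2$ preserve reflexive coequalizers, we have $S_0=\Sym^2(V)$ and $A_0=\Lambda^2(V)$. So $A_0\to T_0$ is injective, and $\mu:T_1\to S_1$ is surjective by (3). Moreover, $\mu(v\otimes v\otimes\bar c)=0$. By naturality, it is enough to check this for $V=R/I$ and $v=1$, where the representing cycle $\xi\otimes s_0(1)-s_0(1)\otimes\xi$ vanishes in $\Sym^2(M_1)$; here $s_0$ is the degeneracy map. Hence $\mu$ induces a surjection $\Lambda^2(V)\otimes C\to S_1$. Its composite with $\nu$ is the injective map $v\wedge w\otimes\bar c\mapsto(v\otimes w-w\otimes v)\otimes\bar c$, so it is bijective.

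(b) The assertion is local, and it is trivial where $I=R$. So we may assume that $I$ is generated by a regular sequence $a,b$ and that $P.$ is a finite direct sum of copies of the Koszul resolution of $R/(a,b)$.

First let $R$ be the polynomial ring $R_0=\mathbb Z[a,b]$. For a free module $F$, the symmetrization $\Sym^2(F)\to D^2(F)$ is injective. As one sees on a basis, the map $x\mapsto x\otimes x$ identifies its cokernel with the base change of $F$ along $R\to R/2R$, $r\mapsto r^2$. Hence the cokernel of $N\Sym^2(M)\to ND^2(M)$ is a sum of Koszul complexes of the regular sequence $a^2,b^2$ in $\mathbb F_2[a,b]$. It has no homology in positive degrees, so $S_k\cong H_kND^2(M)$ for $k\ge1$. For these $k$, (3) and (4) give exact sequences
\[S_{k+1}\to A_k\to T_k\qquad\textrm{and}\qquad A_{k+1}\to S_k\stackrel{\nu}{\to}T_k\to A_k.\]
Since $T_k=0$ for $k\ge3$, descending induction, starting from (i), shows that $S_k=A_k=0$ for $k\ge3$. Therefore $A_2\to T_2$ and $\nu:S_2\to T_2$ are injective, and $\nu(S_2)$ is the kernel of the composite $T_2\to A_2\to T_2$. This composite is $1-\tau$, whose kernel is $D^2(V)\otimes\Lambda^2(C)$.

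For general $R$, the complexes $N\Sym^2(M)$ and $N(M\otimes M)$ arise from those over $R_0$ by base change. The latter are bounded complexes of projective modules, and we have just seen that their homology modules are free over $R_0/(a,b)$. As $a,b$ is regular in $R$, we have $\Tor^{R_0}_m(R_0/(a,b),R)=0$ for $m>0$. So the homology of these complexes commutes with the base change, and (b) holds over $R$. \hfill$\Box$

\end{document}
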